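\documentclass[aps,12pt,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Cohomologically trivial outer automorphisms of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every prime $p$, a finite $p$-group with a non-inner automorphism that induces the identity on integral cohomology in all degrees.
The construction gives more.
For any $n$ and $k$, every finite abelian $p$-group acts faithfully by outer automorphisms on a $p$-group $G$ of class two in a way that is invisible to all homology and cohomology theories with at most $n$ nonzero coefficient groups, both on $G$ and on the centralizer of every $k$-generated subgroup.
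In particular, these automorphisms can be made trivial on the representation ring of $G$ and on the Hochschild homology and cohomology of its group rings.
We also show that no single non-inner automorphism works for all $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group cohomology assigns to a finite group $G$ a sequence of abelian groups on which the automorphisms of $G$ act.
Inner automorphisms act as the identity, so the action descends to $\Out(G)$.
When $G$ is abelian, this action is already faithful on the character group $H^2(G,\Z)$.
For general $G$, faithfulness would mean that every relabeling of the gauge group, other than a gauge transformation, changes some Dijkgraaf--Witten action in $H^d(G,\mathrm{U}(1))\cong H^{d+1}(G,\Z)$.

The automorphisms that induce the identity on $H^*(G,\Z)$ were studied by Jackowski and Marciniak~\cite{JM}, in connection with the units of the group ring $\Z G$.
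An automorphism induced by such a unit acts trivially on cohomology, and Hertweck found a finite group with a non-inner automorphism of this kind~\cite{Hertweck}.
This mechanism is unavailable for $p$-groups, where Coleman's lemma shows that every automorphism induced by a unit is inner~\cite{Coleman}.
There are obvious examples with $\mathbb{F}_p$ coefficients, such as multiplication by $1+p$ on $\Z/p^2$, but that one is detected integrally.
This leaves the question of whether an automorphism of a finite $p$-group that acts trivially on $H^*(G,\Z)$ must be inner.
We have found neither a proof nor a counterexample in the literature.
The condition involves every degree, and few integral cohomology rings of non-abelian $p$-groups are known.

In this work, we show that the answer is negative for every prime, with an explicit counterexample of order $p^7$.
The method is to form a fiber product of two groups of very different exponents and to conjugate in only one of them.
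The cohomology then splits into two summands.
On the first, the automorphism acts through an inner automorphism.
On the second, it differs from the identity by a highly divisible operator, which vanishes because that summand has small exponent.
No cohomology ring has to be computed.
For this reason, the method also applies to generalized cohomology theories, and to the centralizers of all subgroups with a bounded number of generators at once.

Several ingredients have precedents.
Leary compared large cyclic groups with a circle to obtain distinct $p$-groups with isomorphic integral cohomology groups~\cite{LearyGroups}, and for $p=3$ with isomorphic rings~\cite{LearyRings}.
Playing a large cyclic group against bounded torsion is in the spirit of that work.
Pulling classes back along multiplication by a central subgroup is a standard device, used for example in Ref.~\onlinecite{BH}.
Non-inner automorphisms that preserve conjugacy classes go back to Burnside~\cite{Burnside}, and those that are inner on all $k$-generated subgroups were studied in Refs.~\onlinecite{Neumann,Szechtman}.
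Those local properties concern elements and subgroups, whereas we must also control cohomology in every degree.

We proceed as follows.
Section~\ref{sec:main} states the main result and the fiber product criterion on which it rests.
Section~\ref{sec:proof} proves the criterion, and Section~\ref{sec:inner} determines when the resulting automorphisms are inner.
Section~\ref{sec:centralizers} constructs the groups of the main result and derives its consequences.
Section~\ref{sec:limits} explains in which directions the result cannot be improved.
Section~\ref{sec:example} gives the example of order $p^7$ as part of a general family.
Conventions and standard facts are collected in Appendix~\ref{sec:background}.

\section{Automorphisms generated by fiber products}
\label{sec:main}

Fix integers $n\geq 1$ and $k\geq 0$.
We call an automorphism $\psi$ of a finite group $K$ \emph{$n$-invisible} if $B\psi$ induces the identity on $E_*(BK)$ and on $E^*(BK)$ for every spectrum $E$ with at most $n$ nonzero homotopy groups.
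For $n=1$, this says that $\psi$ is the identity on $H_*(K,M)$ and $H^*(K,M)$ for every trivial module $M$.
Inner automorphisms are $n$-invisible for all $n$.

We call an automorphism $\varphi$ of $G$ \emph{$(n,k)$-invisible} if, for every subgroup $H$ generated by at most $k$ elements, the outer class of $\varphi$ contains an automorphism $\varphi_H$ such that
\begin{enumerate}
\item $\varphi_H$ fixes $H$ pointwise;
\item the restriction of $\varphi_H$ to the centralizer $C_G(H)$ is $n$-invisible.
\end{enumerate}
Taking $H=1$ shows that $\varphi$ is then $n$-invisible.
Both conditions are preserved by composition, so the outer classes of such automorphisms form a subgroup $\Out_{n,k}(G)$ of the finite group $\Out(G)$.

Our main result is that, \emph{for every prime $p$, every nontrivial finite abelian $p$-group $A$, and all $n$ and $k$, there is a finite $p$-group $G$ of nilpotency class two with an embedding}
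\begin{equation}
\label{eq:main}
A\hookrightarrow \Out_{n,k}(G).
\end{equation}

The automorphisms come from the following construction.
Let $P_1$ and $P_2$ be finite groups with homomorphisms $\lambda_i:P_i\to\Z/q$, and choose $y_i\in P_i$ with $\lambda_i(y_i)=1$.
We form the fiber product
\begin{equation}
\label{eq:K}
K=\{(x_1,x_2)\in P_1\times P_2:\lambda_1(x_1)=\lambda_2(x_2)\}.
\end{equation}
Conjugation does not change the value of $\lambda_1$, so
\begin{equation}
\label{eq:psi}
\psi(x_1,x_2)=(y_1x_1y_1^{-1},\,x_2)
\end{equation}
is an automorphism of $K$.

Write $m=|\ker\lambda_2|$.
Our criterion states that $\psi$ is $n$-invisible whenever there are a central subgroup $V$ of $P_1$ contained in $\ker\lambda_1$, a homomorphism $f:P_1\to V$, and a positive integer $e$ such that
\begin{align}
&y_2^{\,q}=1, \label{eq:split}\\
&y_1xy_1^{-1}=f(x)^e\,x\qquad\text{for all }x\in P_1, \label{eq:central}\\
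&m^n \text{ divides } e. \label{eq:div}
\end{align}
Thus $\psi$ twists the identity by a central $1$-cocycle, and we ask that this cocycle be divisible by a sufficiently large integer.

\section{Divisibility and invisibility}
\label{sec:proof}

We now prove the criterion, assuming Eqs.~\eqref{eq:split}--\eqref{eq:div}.

We first split off the part of $BK$ on which $\psi$ is inner.
Let $\rho:K\to P_1$ be the projection.
By Eq.~\eqref{eq:split}, the formula
\begin{equation}
\iota(x)=\bigl(x,\,y_2^{\lambda_1(x)}\bigr)
\end{equation}
defines a homomorphism $\iota:P_1\to K$ with $\rho\iota=\id$.
Its image $L$ has index $|\ker\rho|=m$ in $K$.
If $c$ denotes conjugation by $y_1$ on $P_1$, then
\begin{equation}
\label{eq:intertwine}
\psi\iota=\iota c,\qquad \rho\psi=c\rho.
\end{equation}
In particular, $\psi$ preserves $L$ and induces a based self-map $\bar\psi$ of the quotient space
\begin{equation}
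X=BK/BL.
\end{equation}

Since $BL$ is a retract of $BK$, the map $B\rho$ and the quotient map give a splitting
\begin{equation}
\label{eq:decomp}
E^*(BK)\cong E^*(BP_1)\oplus\widetilde E^*(X)
\end{equation}
for every spectrum $E$, and likewise in homology.
By Eq.~\eqref{eq:intertwine}, $\psi$ acts on the two summands through $Bc$ and $\bar\psi$, respectively.
The map $Bc$ is freely homotopic to the identity, so only $\bar\psi$ remains to be considered.

The space $X$ has bounded torsion.
Indeed, $\widetilde H_i(X,\Z)$ is the cokernel of $H_i(L,\Z)\to H_i(K,\Z)$.
The transfer followed by this map is multiplication by the index $m$, and hence
\begin{equation}
\label{eq:torsion}
m\,\widetilde H_*(X,\Z)=0.
\end{equation}

Next, we express $\bar\psi$ through a power map.
We identify $V$ with $V\times 1$, which is central in $K$ and lies in $L$ because $\lambda_1(V)=0$.
Write $[j]:V\to V$ for the $j$th power map, and consider the homomorphisms
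\begin{align}
\delta&:K\to K\times V, & \delta(g)&=(g,f(\rho(g))),\\
\mu&:K\times V\to K, & \mu(g,v)&=gv.
\end{align}
Equation~\eqref{eq:central} gives the first of the two identities
\begin{equation}
\label{eq:factor}
\psi=\mu\circ(\id\times[e])\circ\delta,\qquad
\id=\mu\circ(\id\times[0])\circ\delta,
\end{equation}
and the second is immediate.
We have $\delta(L)\subset L\times V$ and $\mu(L\times V)\subset L$.
Therefore $\delta$ and $\mu$ induce maps $\bar\delta$ and $\bar\mu$ between $X$ and
\begin{equation}
(BK\times BV)/(BL\times BV)=X\wedge BV_+ .
\end{equation}

We subtract the two identities of Eq.~\eqref{eq:factor} in the stable homotopy category, obtaining
\begin{equation}
\bar\psi-\id=\bar\mu\circ\bigl(\id_X\wedge(B[e]_+-B[0]_+)\bigr)\circ\bar\delta .
\end{equation}
Under the natural stable splitting $BV_+\simeq S^0\vee BV$, the difference $B[e]_+-B[0]_+$ is $0\vee B[e]$.
It follows that $\bar\psi-\id$ factors through the self-map $\id_X\wedge B[e]$ of $X\wedge BV$.
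By Eq.~\eqref{eq:div}, it therefore factors through $\nu^n$, where
\begin{equation}
\label{eq:nu}
\nu=\id_X\wedge B[m]:\ X\wedge BV\to X\wedge BV.
\end{equation}

We claim that $\nu$ is null-homotopic on reduced integral chains.
Suppose first that $V=\langle T\rangle$ is cyclic, and put $N=1+T+\dots+T^{|V|-1}$.
The periodic free resolution of $\Z$ has one generator $\epsilon_i$ in each degree, with
\begin{equation}
d\epsilon_{2i+1}=(T-1)\epsilon_{2i},\qquad d\epsilon_{2i+2}=N\epsilon_{2i+1}.
\end{equation}
A chain map that is semilinear over $T\mapsto T^m$ is given by
\begin{equation}
\epsilon_{2i}\mapsto m^i\epsilon_{2i},\qquad
\epsilon_{2i+1}\mapsto m^i(1+T+\dots+T^{m-1})\epsilon_{2i+1}.
\end{equation}
It commutes with $d$ because
\begin{equation}
(T-1)\sum_{j=0}^{m-1}T^j=T^m-1,\qquad
\sum_{l=0}^{|V|-1}T^{ml}\sum_{j=0}^{m-1}T^j=mN.
\end{equation}
Passing to coinvariants, we find that $[m]_*$ multiplies $\epsilon_i$ by $m^{w}$, where $w=\lceil i/2\rceil$.
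The only nonzero differentials are $\epsilon_{2i+2}\mapsto|V|\epsilon_{2i+1}$, and these preserve the weight $w$.

For a general finite abelian group $V$, we take the tensor product of these complexes over the cyclic factors and add the weights.
Again the differential preserves weight, and $[m]_*$ acts by $m^w$.
The reduced complex is the part with $w\geq1$.
On it, multiplication by $m^{w-1}$ is a chain map $\gamma$, and
\begin{equation}
[m]_*=m\gamma .
\end{equation}
By the Eilenberg--Zilber theorem, $\nu$ is therefore represented on chains by
\begin{equation}
\label{eq:move}
\id\otimes\, m\gamma=(m\cdot\id)\otimes\gamma .
\end{equation}

By Eq.~\eqref{eq:torsion}, the reduced chain complex of $X$ is homotopy equivalent to a direct sum of two-term complexes $\Z\xrightarrow{\ r\ }\Z$ with $r$ dividing $m$.
On each summand, multiplication by $m/r$ is a null-homotopy of $m\cdot\id$.
Hence the map in Eq.~\eqref{eq:move} is null-homotopic, as claimed.
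In particular, $\nu$ induces zero on reduced ordinary homology and cohomology with all coefficients.

Finally, we show by induction on $n$ that $\nu^n$ induces zero on $\widetilde E^*(X\wedge BV)$ whenever $E$ has at most $n$ nonzero homotopy groups.
This is the usual argument for composites of ghost maps~\cite{Christensen}.
The Postnikov tower provides a fiber sequence $E'\to E\to E''$ in which $E'$ is a shifted Eilenberg--Mac~Lane spectrum and $E''$ has at most $n-1$ nonzero homotopy groups.
For any class $x$, the class $(\nu^*)^{n-1}x$ has zero image in $E''$-cohomology.
It therefore comes from $E'$-cohomology, where one more application of $\nu^*$ kills it.
The argument in homology is the same.

Thus $\bar\psi-\id$ induces zero on $\widetilde E^*(X)$ and $\widetilde E_*(X)$.
Together with Eq.~\eqref{eq:decomp}, this proves that $\psi$ is $n$-invisible.

\section{Equivalence under inner automorphisms}
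\label{sec:inner}

We need two facts about the outer class of $\psi$.
Neither uses Eqs.~\eqref{eq:split}--\eqref{eq:div}.

First, the outer class does not depend on the choice of $y_1$.
If $\lambda_1(y_1')=1$, then $(y_1'y_1^{-1},1)$ belongs to $K$.
Composing $\psi$ with conjugation by this element gives the automorphism defined by $y_1'$.

Second, writing $Z(P_i)$ for the center of $P_i$, we have
\begin{equation}
\label{eq:inner}
\psi^j\text{ is inner}\quad\Longleftrightarrow\quad
j \bmod q\ \in\ \lambda_1(Z(P_1))+\lambda_2(Z(P_2)).
\end{equation}
To see this, note that both projections $K\to P_i$ are surjective, because both $\lambda_i$ are.
Conjugation by $(g_1,g_2)\in P_1\times P_2$ thus agrees with $\psi^j$ on $K$ exactly when $g_1=y_1^jz_1$ and $g_2=z_2$ with $z_i\in Z(P_i)$.
Such a pair belongs to $K$ exactly when $j=\lambda_2(z_2)-\lambda_1(z_1)$ in $\Z/q$, which proves Eq.~\eqref{eq:inner}.

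In particular, if each $\lambda_i$ vanishes on $Z(P_i)$, then $\psi$ has order exactly $q$ in $\Out(K)$.

\section{Centralizers and mapping spaces}
\label{sec:centralizers}

We now derive Eq.~\eqref{eq:main}.
A centralizer in a fiber product is itself a fiber product.
It therefore suffices to find groups $P_1$ and $P_2$ for which Eqs.~\eqref{eq:split}--\eqref{eq:div} survive passage to the centralizer of any $k$ elements.

Let $\ell>1$ be a power of $p$, put $R=\Z/\ell$, and let $\Omega$ be the set of surjective linear forms $\omega:R^{k+1}\to R$.
Define a bilinear map
\begin{equation}
b:R^\Omega\times R^{k+1}\to R^\Omega,\qquad b(u,t)_\omega=u_\omega\,\omega(t).
\end{equation}
Let $\Gamma(\ell)$ be the set $R^{k+1}\times R^\Omega\times R^\Omega$ with multiplication
\begin{equation}
(t,u,v)(t',u',v')=\bigl(t+t',\,u+u',\,v+v'+b(u,t')\bigr).
\end{equation}
This is a finite $p$-group in which $V=\{(0,0,v)\}$ is central.
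For $x=(t,u,v)$ and $x'=(t',u',v')$, we have
\begin{equation}
\label{eq:comm}
xx'x^{-1}=\bigl(0,0,\,b(u,t')-b(u',t)\bigr)\,x',
\end{equation}
so $\Gamma(\ell)$ has class two.

Let $\mathbf 1_\omega\in R^\Omega$ be the basis vector indexed by $\omega$, and set
\begin{equation}
\lambda(t,u,v)=\sum_{\omega\in\Omega}u_\omega,\qquad
h_\omega=(0,\mathbf 1_\omega,0),\qquad
f_\omega(t,u,v)=(0,0,\omega(t)\mathbf 1_\omega).
\end{equation}
Both $\lambda:\Gamma(\ell)\to R$ and $f_\omega:\Gamma(\ell)\to V$ are homomorphisms.
From the definitions and Eq.~\eqref{eq:comm}, we obtain
\begin{equation}
\label{eq:h}
\lambda(h_\omega)=1,\qquad h_\omega^{\ell}=1,\qquad
h_\omega^{j}\,x\,h_\omega^{-j}=f_\omega(x)^j\,x .
\end{equation}
The group $\Gamma(\ell)$ has two further properties.
\begin{enumerate}
\item[(a)] \emph{Any $k$ elements commute with a common $h_\omega$.}
Lift their $t$-coordinates to the rows of a $k\times(k+1)$ integer matrix.
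Its kernel contains a primitive vector, whose reduction modulo $\ell$ is a form $\omega\in\Omega$ vanishing on these $t$-coordinates.
The claim now follows from Eq.~\eqref{eq:h}.
\item[(b)] \emph{An element that commutes with every $(t',0,0)$ lies in $\ker\lambda$.}
By Eq.~\eqref{eq:comm}, it satisfies $u_\omega\,\omega(t')=0$ for all $\omega$ and $t'$.
Each $\omega$ is surjective, so $u=0$.
\end{enumerate}

We first treat $A=\Z/q$, where $q>1$ is a power of $p$.
Take
\begin{equation}
P_2=\Gamma(q),\qquad \lambda_2=\lambda,\qquad m=|\ker\lambda_2|,\qquad e=m^n,
\end{equation}
and then
\begin{equation}
P_1=\{x\in\Gamma(eq):\lambda(x)\in e\Z/eq\Z\},\qquad
\lambda_1(x)=\lambda(x)/e\in\Z/q.
\end{equation}
Choose $y_1=h_\omega^e\in P_1$ for any $\omega$.
Let $G$ and $\varphi$ be the group and the automorphism given by Eqs.~\eqref{eq:K} and \eqref{eq:psi}.
The group $G$ is contained in $\Gamma(eq)\times\Gamma(q)$ and maps onto $\Gamma(q)$, so it is a $p$-group of class two.
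Each $P_i$ contains all the elements $(t',0,0)$, so property (b) shows that $\lambda_i$ vanishes on $Z(P_i)$.
By Eq.~\eqref{eq:inner}, $\varphi$ has order $q$ in $\Out(G)$.

Now let $H\subset G$ be generated by at most $k$ elements.
Let $C_i$ be the centralizer in $P_i$ of the projection of $H$.
Then
\begin{equation}
\label{eq:cent}
C_G(H)=\{(x_1,x_2)\in C_1\times C_2:\lambda_1(x_1)=\lambda_2(x_2)\}.
\end{equation}
Property (a), applied in $\Gamma(eq)$ and in $\Gamma(q)$, provides forms $\omega_1$ and $\omega_2$ such that
\begin{equation}
y_1'=h_{\omega_1}^e\in C_1,\qquad y_2'=h_{\omega_2}\in C_2.
\end{equation}
These elements satisfy $\lambda_i(y_i')=1$.
Let $\varphi_H$ be the automorphism of $G$ defined by Eq.~\eqref{eq:psi} with $y_1'$ in place of $y_1$.
It fixes $H$ pointwise, and it lies in the outer class of $\varphi$ by Section~\ref{sec:inner}.

We apply the criterion to the fiber product in Eq.~\eqref{eq:cent}.
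The subgroup $V\subset\Gamma(eq)$ is central in $C_1$ and lies in $\ker\lambda_1$.
Equation~\eqref{eq:h} gives Eq.~\eqref{eq:split} for $y_2'$, and Eq.~\eqref{eq:central} for $y_1'$ with $f=f_{\omega_1}|_{C_1}$.
Equation~\eqref{eq:div} holds because $|C_2\cap\ker\lambda_2|$ divides $m$.
Hence $\varphi_H$ is $n$-invisible on $C_G(H)$.
This proves Eq.~\eqref{eq:main} for cyclic $A$.

For $A=\prod_j\Z/q_j$, we construct a pair $(G_j,\varphi_j)$ for each factor and put $G=\prod_jG_j$.
A product of automorphisms of the factors is inner only if each of them is inner.
The $\varphi_j$ therefore generate a copy of $A$ in $\Out(G)$.
If $H\subset G$ has at most $k$ generators, then so does each projection $H_j$, and $C_G(H)=\prod_jC_{G_j}(H_j)$.
To treat $\varphi_j$, we repeat the preceding argument with $C_1$ replaced by
\begin{equation}
C_1\times\prod_{i\neq j}C_{G_i}(H_i),
\end{equation}
extending $\lambda_1$ and $f$ trivially over the new factors.
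Equations~\eqref{eq:split}--\eqref{eq:div} still hold, so each $\varphi_j$ is $(n,k)$-invisible on $G$.
This completes the proof of Eq.~\eqref{eq:main}.

We next describe some invariants that fail to detect an $(n,k)$-invisible automorphism $\varphi$.
Let $Y$ be a connected CW complex whose fundamental group has at most $k$ generators.
The mapping space decomposes as
\begin{equation}
\label{eq:map}
\Map(Y,BG)\simeq\coprod_{[\theta]}BC_G(\operatorname{im}\theta),
\end{equation}
where $[\theta]$ runs over conjugacy classes of homomorphisms $\pi_1Y\to G$.
Inner automorphisms act by maps homotopic to the identity.
On the component of $\theta$, we may therefore replace $\varphi$ by $\varphi_H$ with $H=\operatorname{im}\theta$.
This preserves the component and acts on it through its restriction to $C_G(H)$.
Consequently, $\varphi$ is the identity on the $E$-homology and $E$-cohomology of $\Map(Y,BG)$ for every $E$ with at most $n$ nonzero homotopy groups.

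For $k\geq1$, the automorphism $\varphi$ preserves every conjugacy class, so it is the identity on the complex representation ring.
For any commutative ring $S$, Hochschild cohomology decomposes as
\begin{equation}
\label{eq:HH}
HH^*(SG)\cong\bigoplus_{[g]}H^*(C_G(g),S),
\end{equation}
and similarly for homology.
Inner automorphisms act trivially on these groups.
Replacing $\varphi$ by $\varphi_{\langle g\rangle}$ on the summand of $g$, we see that $\varphi$ is the identity on $HH^*(SG)$ and $HH_*(SG)$.

Finally, for a connective spectrum $E$, the group $E_d(BG)$ depends only on the truncation $\tau_{\leq d}E$, which has at most $d+1$ nonzero homotopy groups.
Thus $\varphi$ acts trivially on the framed, spin, and oriented bordism groups of $BG$ in all dimensions $d<n$.

\section{Limits of invisibility}
\label{sec:limits}

The restriction to $p$-groups $A$ in Eq.~\eqref{eq:main} is necessary.
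A $1$-invisible automorphism of a $p$-group $G$ is trivial on the Frattini quotient $H_1(G,\mathbb F_p)$, and such automorphisms form a $p$-group~\cite{Gorenstein}.
The dependence of $G$ on $k$ is also necessary.
If $G$ has at most $k$ generators, then taking $H=G$ gives $\Out_{n,k}(G)=1$.

The dependence on $n$ cannot be removed either.
Specifically, for a fixed finite $p$-group $G$,
\begin{equation}
\label{eq:limit}
\Out_{n,0}(G)=1\qquad\text{for all sufficiently large }n.
\end{equation}
We deduce this from the following form of the Segal conjecture, due to Carlsson and to Lewis, May, and McClure~\cite{Carlsson,LMM}.
The group of stable maps $[\Sigma^\infty BG_+,(\Sigma^\infty BG_+)^\wedge_p]$ is a free $\Z_p$-module on the conjugacy classes of pairs $(H,\theta)$, where $H\subset G$ and $\theta\in\Hom(H,G)$.
The pair $(H,\theta)$ corresponds to the transfer to $H$ followed by $B\theta$.

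If $\varphi$ is not inner, then $(G,\varphi)$ and $(G,\id)$ are distinct basis elements.
The two maps agree on the sphere summand of $\Sigma^\infty BG_+$, so $B\varphi-\id$ is a nonzero self-map of $W=\Sigma^\infty BG$.
The spectrum $W$ is connective, of finite type, and has finite homotopy groups.
The groups $[\Sigma W,\tau_{\leq d}W]$ are therefore finite, and the Milnor exact sequence gives
\begin{equation}
[W,W]=\varprojlim_d\,[W,\tau_{\leq d}W].
\end{equation}
For some $d$, then, $\varphi$ moves the truncation map $W\to E=\tau_{\leq d}W$, regarded as a class in $\widetilde E^0(BG)$.
This spectrum $E$ has finitely many nonzero homotopy groups.
Since $\Out(G)$ is finite, Eq.~\eqref{eq:limit} follows.

Our construction produces only abelian subgroups of $\Out_{n,k}(G)$.
We do not know which non-abelian $p$-groups occur.

\section{Example: extending a given automorphism}
\label{sec:example}

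If centralizers need not be controlled, $P_1$ can be taken to be metacyclic.
Let $D$ be any finite $p$-group with an automorphism $\beta$ that has order $q>1$ both in $\operatorname{Aut}(D)$ and in $\Out(D)$, where $q$ is a power of $p$.
We will extend $\beta$ to an $n$-invisible automorphism of a larger $p$-group without changing its outer order.

Set
\begin{equation}
e=|D|^n,\qquad C=\Z/q^2e,\qquad a=1+qe.
\end{equation}
We have $a^j\equiv1+jqe \pmod{q^2e}$, so multiplication by $a$ has order $q$ on $C$.
Take
\begin{equation}
P_1=C\rtimes_a\Z/q,\qquad P_2=D\rtimes_\beta\Z/q,
\end{equation}
with $\lambda_i$ the projections and $y_i$ the generators of the complements.
Then $m=|D|$, and Eqs.~\eqref{eq:split} and \eqref{eq:div} hold.
Since $q(a-1)$ annihilates $C$, the subgroup $V=qC$ is central in $P_1$ and $f(c,j)=qc$ is a homomorphism.
Equation~\eqref{eq:central} is the identity $ac=c+e(qc)$.

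The fiber product and its automorphism are
\begin{equation}
K=(C\times D)\rtimes_{(a,\beta)}\Z/q,\qquad \psi(c,d,j)=(ac,d,j),
\end{equation}
and $\psi$ is $n$-invisible by the criterion.
A central element of $P_i$ acts trivially on $\ker\lambda_i$, while $\Z/q$ embeds in $\Out(\ker\lambda_i)$.
Hence $\lambda_i(Z(P_i))=0$, and $\psi$ has outer order $q$ by Eq.~\eqref{eq:inner}.
Composing $\psi^{-1}$ with conjugation by the generator of $\Z/q$ gives the required extension of $\beta$,
\begin{equation}
(c,d,j)\mapsto(c,\beta(d),j).
\end{equation}

In particular, take $n=1$, $q=p$, $D=\Z/p^2$, and let $\beta$ be multiplication by $1+p$.
We obtain the group of order $p^7$
\begin{equation}
K=\bigl\langle x,y,s\ \big|\ x^{p^4}=y^{p^2}=s^p=[x,y]=1,\ \ sxs^{-1}=x^{1+p^3},\ \ sys^{-1}=y^{1+p}\bigr\rangle .
\end{equation}
For every prime $p$, including $p=2$, the automorphism
\begin{equation}
x\mapsto x^{1+p^3},\qquad y\mapsto y,\qquad s\mapsto s
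\end{equation}
is not inner, and it induces the identity on $H_*(K,M)$ and $H^*(K,M)$ for every trivial module $M$.
We do not claim that this order is the smallest possible.

\appendix

\section{Conventions and standard facts}
\label{sec:background}

We take $BG$ to be the realization of the simplicial bar construction.
This model is functorial, preserves finite products, and sends subgroups to subcomplexes.
For finite $G$, it has finitely many cells in each dimension.
Inner automorphisms induce maps freely homotopic to the identity.
The transfer, the periodic resolution, and Shapiro's lemma are as in Ref.~\onlinecite{Brown}.

We write $E_*$ and $E^*$ for unreduced theories and add a tilde for the reduced ones.
The space $Y_+$ is $Y$ with a disjoint base point.
For a based CW complex $Y$, the splitting $\Sigma^\infty Y_+\simeq\Sigma^\infty S^0\vee\Sigma^\infty Y$ is natural for based maps.

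A chain complex of free abelian groups is homotopy equivalent to the direct sum of free resolutions of its homology groups, each shifted to the appropriate degree.
When the homology groups are finite and annihilated by $m$, these resolutions can be taken to be sums of complexes $\Z\xrightarrow{\ r\ }\Z$ with $r$ dividing $m$.
This is the decomposition used after Eq.~\eqref{eq:move}.

For a connected CW complex $Y$, the space $\Map(Y,BG)$ is weakly equivalent, naturally in $G$, to the classifying space of the groupoid defined by the conjugation action of $G$ on $\Hom(\pi_1Y,G)$.
Choosing one object in each orbit gives Eq.~\eqref{eq:map}.
Similarly, $HH^*(SG)$ is naturally the cohomology of $G$ with coefficients in $SG$ under conjugation.
Splitting this module into conjugacy classes and applying Shapiro's lemma gives Eq.~\eqref{eq:HH}, and the same argument applies in homology.

\end{document}
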